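\documentclass[pra,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Phase coherence in quasicondensate experiments: exact bounds from the stochastic Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the equilibrium phase coherence of the quasi-one-dimensional stochastic Gross-Pitaevskii equation is controlled by two local quantities, the density $n$ and the pair correlation $g^{(2)}$. For any axial trap, temperature and pair of points, we prove that the normalised first order correlation function lies between $\exp(-D\int dz/n)$ and $\exp(-\frac{D}{2}\int g^{(2)}dz/n)$, where $D=mk_BT/\hbar^2$. Both bounds are equalities for the ideal gas. A second lower bound shows that the decay rate $Dg^{(2)}/2n$ is exact to first order in $g^{(2)}-1$, with an explicit remainder, estimated at $1\%$ for the experiment of Richard {\it et al.} As consequences we derive the dependence of the scaled coherence length on $T/T_\phi$, previously obtained for this model by simulation, determine how far it is universal, and identify $T_\phi$ without a free parameter.
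\end{abstract}

\maketitle

\section{Introduction}

In a sufficiently elongated trap, a weakly interacting Bose gas loses its density fluctuations well before it acquires a uniform phase. The resulting quasicondensate becomes coherent over its half-length $L$ only below a characteristic temperature $T_\phi$ \cite{Petrov}. Its coherence length $L_{\rm c}$ was measured for $6<T/T_\phi<28$ by Richard {\it et al.} \cite{Richard}, and for $0.8<T/T_\phi<8$ by Hugbart {\it et al.} \cite{Hugbart}. Gallucci, Cockburn and Proukakis \cite{GCP} simulated both experiments with a quasi-one-dimensional (quasi-1D) stochastic Gross-Pitaevskii equation (SGPE) \cite{Stoof,Cockburn}. They found that their values of $L_{\rm c}/L$ follow a single fitted curve when $T_\phi$ is defined through the quasicondensate density $n_{\rm qc}=n\sqrt{2-g^{(2)}}$.

Analytical treatments of the trapped gas assume small density fluctuations \cite{Petrov,Gerbier03,Gerbier04,Mora}, a mean-field closure \cite{Andersen}, or a low-temperature Luttinger liquid \cite{Takacs}. A comparison of mean-field theories found none that describes the crossover from ideal gas to quasicondensate satisfactorily \cite{Henkel}. Beyond these approximations, the coherence has been computed numerically, by stochastic simulation \cite{GCP,Garrett,Henkel}, quantum Monte Carlo \cite{Jacqmin}, or the transfer operator of the uniform gas \cite{Scalapino,Castin,Bouchoule,Beck}. The correlation length of the uniform classical field is known to pass from $n/D$ in the ideal gas to $2n/D$ in the quasicondensate, where $D=mk_BT/\hbar^2$ \cite{Castin,Henkel}.

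Here we bound the coherence of the full nonlinear model from both sides, without linearisation or a local density approximation. We obtain three results: (i) upper and lower bounds which involve only $n(z)$ and $g^{(2)}(z)$, hold throughout the crossover in any trap, and meet at both of its ends; (ii) a derivation of the curve of Ref.~\cite{GCP} from the SGPE, including its dependence on the transverse confinement; (iii) a proof that, to first order in the density fluctuations, the density which sets the coherence length is $n/g^{(2)}$, and not $n_{\rm qc}$.

\section{Methodology}

The model of Refs.~\cite{Cockburn,GCP} is
\begin{equation}
i\hbar\partial_t\psi=(1-i\gamma)\Big[-\frac{\hbar^2\partial_z^2}{2m}+V+h(|\psi|^2)-\mu\Big]\psi+\eta ,
\end{equation}
where $V(z)$ is the axial potential, $\gamma$ the damping, $\eta$ a complex white noise of strength $2\hbar\gamma k_BT$, and
\begin{equation}
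h(s)=\hbar\omega_\perp\big(\sqrt{1+4a_ss}-1\big).
\label{h}
\end{equation}
Here $\omega_\perp$ is the transverse frequency and $a_s>0$ the scattering length. We write $\psi=re^{i\theta}$ and $s=r^2$. The equilibrium distribution is \cite{Stoof}
\begin{equation}
P[\psi]\propto\exp\Big\{-\int dz\Big[\frac{|\partial_z\psi|^2}{2D}+U(z,s)\Big]\Big\},
\label{P}
\end{equation}
with $k_BT\,U=(V-\mu)s+\int_0^sh$. All our results refer to this distribution in the continuum, with $\psi=0$ at two walls which may be arbitrarily distant.

The bounds hold for any smooth $V$, which may therefore include the mean field of transversely excited atoms. They hold for any smooth $h$ which tends to $+\infty$, has polynomially bounded derivatives, and satisfies
\begin{equation}
h''\le0,\qquad (sh)''\ge0 .
\label{hyp}
\end{equation}
This includes the 1D case $h=gs$ with $g>0$. It also includes Eq.~(\ref{h}), for which $(sh)''\propto(1+3a_ss)(1+4a_ss)^{-3/2}$.

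The local quantities we need are
\begin{equation}
n=\langle s\rangle,\qquad g^{(2)}=\langle s^2\rangle/n^2=1+\delta^2 ,
\end{equation}
so that $n$ counts only the atoms in the field $\psi$. The coherence is described by $G(z,z')=\langle\psi(z)\psi^*(z')\rangle$ and by $g^{(1)}(z,z')=G/\sqrt{n(z)n(z')}$.

We use the transfer operator representation \cite{Scalapino,Castin}. Let $Z_-(y,\psi)$ and $Z_+(y,\psi)$ be the partition functions to the left and right of a point $y$ at which the field equals $\psi$. They obey
\begin{equation}
\partial_yZ_\mp=\pm\mathcal LZ_\mp,\qquad \mathcal L=\tfrac D2\nabla^2-U ,
\label{transfer}
\end{equation}
where $\nabla$ acts in the complex $\psi$ plane. Since $U$ is bounded below, the Feynman-Kac formula shows that $Z_\pm$ are smooth and positive, and that they and their derivatives decay at least as Gaussians. This justifies the integrations by parts below. The distribution of $s$ at $y$ is $p(s)\propto Z_-Z_+$, and we set
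\begin{equation}
u_\pm=-\partial_s\ln Z_\pm,\qquad u=u_-+u_+=-\partial_s\ln p .
\end{equation}

Now fix $z$. For $y\ge z$, the mean of $\psi(z)$ conditioned on $\psi(y)=re^{i\theta}$ has the form $f(y,r)e^{i\theta}$. The product $fe^{i\theta}Z_-$ obeys the same equation as $Z_-$, starting from $f(z,r)=r$, and
\begin{equation}
G(z,y)=\langle fr\rangle_y ,
\label{Gf}
\end{equation}
where the average is over $p$ at the point $y$.

Our analysis rests on four properties, proved in Appendices \ref{A}--\ref{C}. Monotonicity is always meant in the non-strict sense.

(P1) $u_\pm$ are concave in $s$, and $su_\pm$ are convex. Since $su_\pm$ vanish at $s=0$, it follows that $u_\pm$ increase.

(P2) $f$ is non-negative and increases with $r$, while $f/r$ decreases.

(P3) At every point $y$,
\begin{equation}
\big\langle(\partial_rf)^2+f^2/r^2\big\rangle\ge\frac{g^{(2)}}{n}\langle f^2\rangle .
\label{gap}
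\end{equation}

(P4) Let $\zeta=1-s/n$. If $B'''\ge0$ on the real line, then $\langle B(\zeta)\rangle$ is at most the average of $B$ over a centred Gaussian of variance $\delta^2$.

By (P1), $p$ is log-concave, so the standard moment inequalities $\langle s^l\rangle\le l!\,n^l$ apply \cite{Karlin}. In particular $1\le g^{(2)}\le2$. We also use Chebyshev's inequality: under any distribution of $s$, two increasing functions have non-negative covariance.

\section{Bounds on the correlation function}

Our central result is that, for all $z<z'$ between the walls,
\begin{equation}
e^{-D\int_z^{z'}dy/n}\le g^{(1)}(z,z')\le e^{-\frac D2\int_z^{z'}g^{(2)}dy/n},
\label{main}
\end{equation}
and moreover
\begin{multline}
g^{(1)}(z,z')\ge A(z)A(z')\\
\times\exp\Big[-\frac D2\int_z^{z'}\frac{g^{(2)}+3\delta^4+188\,\delta^6}{n}\,dy\Big],
\label{main2}
\end{multline}
where $A=\max\{0,\,1-\delta^2/8-9\delta^4/8\}$.

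For the ideal gas in any trap, both inequalities (\ref{main}) are equalities. Indeed $g^{(2)}=2$, and $G=v_-(z)v_+(z')$ is a Green function with Wronskian $v_-'v_+-v_-v_+'=2D$, which gives $\partial_{z'}\ln g^{(1)}=-D/n(z')$. Thus, for a given density profile and temperature, the ideal gas is the {\em least} coherent. Since the largest eigenvalue of a positive kernel increases with the kernel, it also has the smallest Penrose-Onsager condensate.

In the opposite regime $\delta\ll1$, the decay rates in the upper bound and in Eq.~(\ref{main2}) differ only at order $\delta^4$. Between the two regimes, Eq.~(\ref{main}) still fixes $\ln g^{(1)}$ to within a factor $2/\min g^{(2)}$.

\subsection{Upper bound}

Put $F=fe^{i\theta}$. Equation (\ref{transfer}) gives $\partial_yF=\frac D2\nabla^2F+D\nabla\ln Z_-\cdot\nabla F$, and hence
\begin{equation}
\partial_y(f^2Z_-)=\mathcal L(f^2Z_-)-DZ_-|\nabla F|^2 .
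\end{equation}
When we differentiate $\int d^2\psi\,f^2Z_-Z_+$, the terms containing $\mathcal L$ cancel. The normalisation $\int d^2\psi\,Z_-Z_+$ is constant for the same reason. Using (P3),
\begin{equation}
\frac{d\langle f^2\rangle}{dy}=-D\langle|\nabla F|^2\rangle\le-\frac{Dg^{(2)}}{n}\langle f^2\rangle .
\end{equation}
At $y=z$ we have $\langle f^2\rangle=n(z)$. At $y=z'$, Eq.~(\ref{Gf}) and the Cauchy-Schwarz inequality give $G^2\le\langle f^2\rangle\,n(z')$. The upper bound follows.

\subsection{Lower bounds}

For a radial test function $\varphi(y,r)$, differentiating $\int d^2\psi\,(FZ_-)\,\varphi e^{-i\theta}Z_+$ gives
\begin{equation}
\frac{d\langle f\varphi\rangle}{dy}=\Big\langle f\Big[\partial_y\varphi+\frac D2\Delta_1\varphi-2Du_+r\partial_r\varphi\Big]\Big\rangle ,
\label{test}
\end{equation}
where $\Delta_1=\partial_r^2+r^{-1}\partial_r-r^{-2}$. The same calculation for $\langle s\rangle$ gives
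\begin{equation}
dn/dy=2D-4D\langle su_+\rangle .
\label{dn}
\end{equation}

We choose $\varphi\ge0$ to depend only on $\zeta=1-s/n(y)$, with a logarithmic slope $a=r\partial_r\ln\varphi$ which lies in $[0,1]$ and decreases with $r$. By (P2), the function $fa\varphi/s=(f/r)(\varphi/r)a$ is then decreasing, whereas $u_+$ is increasing. Chebyshev's inequality for the distribution $sp/n$ yields
\begin{equation}
\langle fa\varphi\,u_+\rangle\le\langle fa\varphi\rangle\langle su_+\rangle/n .
\end{equation}
We insert this and Eq.~(\ref{dn}) into Eq.~(\ref{test}). Since $\partial_y\varphi=-(a\varphi/2n)\,dn/dy$, the density gradient cancels exactly, which is why no local density approximation is needed. We are left with
\begin{align}
\frac{d\langle f\varphi\rangle}{dy}&\ge-\frac{D}{2n}\langle f\varphi K\rangle ,
\label{diff}\\
K&=\frac{1-a^2}{1-\zeta}+2\frac{da}{d\zeta}+2a .
\end{align}

The choice $\varphi=r/\sqrt n$ has $a=1$ and $K=2$. Integrating Eq.~(\ref{diff}) then gives the lower bound in Eq.~(\ref{main}).

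To obtain Eq.~(\ref{main2}) we take $\varphi=1$ for $\zeta\le0$, and
\begin{equation}
\ln\varphi=-\frac12\int_0^\zeta\frac{x^7dx}{1-x},\qquad a=\zeta^7 ,
\label{phi}
\end{equation}
for $0<\zeta<1$. Then $K=1/(1-\zeta)$ for $\zeta\le0$, and $K=\sum_{l=0}^{13}\zeta^l+14\zeta^6+2\zeta^7$ otherwise. Thus $K$ decreases with $s$ while $f\varphi$ increases, so that $\langle f\varphi K\rangle\le\langle f\varphi\rangle\langle K\rangle$.

Let $B=K$ for $\zeta\le0$, and $B=\sum_{l=0}^5\zeta^l+24\zeta^6$ for $\zeta>0$. Then $K\le B$ for $\zeta\le1$, and $B'''\ge0$ everywhere. For $\zeta\le0$ we also have $B\le\sum_{l=0}^6\zeta^l$. Property (P4) therefore gives
\begin{equation}
\langle K\rangle\le1+\delta^2+3\delta^4+\tfrac12(1+24)\,15\,\delta^6 ,
\end{equation}
which accounts for the exponent in Eq.~(\ref{main2}).

It remains to treat the end points. At $y=z$ we have $\langle f\varphi\rangle=\langle r\varphi\rangle$. At $y=z'$, both $f\varphi$ and $r/\varphi$ increase, and $\varphi\le1$, so
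\begin{equation}
G=\langle fr\rangle\ge\langle f\varphi\rangle\langle r/\varphi\rangle\ge\langle f\varphi\rangle\langle r\varphi\rangle .
\end{equation}
We thus need only $\langle r\varphi\rangle\ge A\sqrt n$, where $r=\sqrt{n(1-\zeta)}$.

For $0<\zeta<1$, Eq.~(\ref{phi}) gives $1-\varphi\le-\frac12\zeta^7\ln(1-\zeta)$, whence $\sqrt{1-\zeta}\,(1-\varphi)\le\zeta^7/e$. The Taylor coefficients of $1-\sqrt{1-\zeta}$ are positive and sum to one. Consequently
\begin{equation}
1-\sqrt{1-\zeta}\,\varphi\le\frac\zeta2+\frac{\zeta^2}8+\frac{\zeta^3}{16}+\Big(\frac5{16}+\frac1e\Big)\zeta^4 .
\end{equation}
We now take $B$ to be this polynomial for $\zeta>0$, and $1-\sqrt{1-\zeta}$ for $\zeta\le0$, so that again $B'''\ge0$. For $\zeta\le0$, Taylor's theorem bounds $B$ by the same polynomial with quartic coefficient $5/128$. By (P4),
\begin{equation}
1-\frac{\langle r\varphi\rangle}{\sqrt n}\le\frac{\delta^2}8+\frac32\Big(\frac5{128}+\frac5{16}+\frac1e\Big)\delta^4 .
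\end{equation}
The last coefficient is less than $9/8$, which completes the proof of Eq.~(\ref{main2}).

\section{Application to the experiment of Richard et al.}

Consider now Eq.~(\ref{h}) with $V=m\omega_z^2z^2/2=\mu x^2$, where $x=z/L$. The Thomas-Fermi profile \cite{Gerbier04} is $n_0\nu(x)$, with $h(n_0)=\mu$ and
\begin{equation}
\nu=(1-x^2)(1-b^2x^2),\qquad b^2=\frac{\mu}{\mu+2\hbar\omega_\perp},
\end{equation}
for $|x|<1$, and $\nu=0$ outside. We write $\tau=T/T_\phi=DL/n_0$.

In Appendix \ref{D} we take $\mu/\hbar\omega_z\to\infty$ at fixed $\tau$ and $b$, and show that the upper bound and Eq.~(\ref{main2}) then coincide. The function used in Ref.~\cite{GCP} to extract $L_{\rm c}$ is the Fourier transform $C^{(1)}(k)$ of $G(-z/2,z/2)$. It converges, uniformly in $k$, according to
\begin{align}
\frac{C^{(1)}(k)}{4n_0L}&\to\int_0^1dx\,\nu(x)\,e^{-\tau\Theta(x)}\cos(2kLx),
\label{curve}\\
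\Theta(x)&=\int_0^x\frac{dx'}{\nu}=\frac{{\rm artanh}\,x-b\,{\rm artanh}\,bx}{1-b^2}.
\end{align}
The limit has the form expected from Gaussian phase theory \cite{Petrov,Gerbier04}, which is here derived rather than assumed. Setting $L_{\rm c}=1/\Delta k$, with $\Delta k$ the half-width at half maximum of this integral, gives the scaled coherence curve for all $\tau$.

In the regime $\tau\gg1$ of Ref.~\cite{Richard}, the integral is dominated by small $x$, where $\nu=1-cx^2+\dots$ and $\Theta=x+cx^3/3+\dots$, with $c=1+b^2$. It therefore equals
\begin{equation}
{\rm Re}\Big[\frac1w-\frac{2c}{w^3}-\frac{2c\tau}{w^4}\Big]+O(\tau^{-5}),\quad w=\tau-2ikL .
\end{equation}
To leading orders this is $(1-4c/\tau^2)/\tau$ at $k=0$, and $(1-\epsilon+2c/\tau^2)/2\tau$ at $2kL=\tau(1+\epsilon)$. Hence
\begin{equation}
\frac{L_{\rm c}}L=\frac2\tau\Big[1-\frac{6(1+b^2)}{\tau^2}+O(\tau^{-4})\Big].
\label{strong}
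\end{equation}
The transverse confinement enters only at relative order $\tau^{-2}$, in line with the collapse found in Ref.~\cite{GCP} and the near universality noted in Ref.~\cite{Gerbier04}.

Our bounds do not require this limit. To indicate their width in practice, we take $^{87}$Rb ($a_s=5.3$~nm) in the trap of Ref.~\cite{Richard} ($\omega_\perp/2\pi=760$~Hz, $\omega_z/2\pi=5$~Hz), with $\mu=2\hbar\omega_\perp$ and $T=200$~nK. This corresponds to $5.4\times10^4$ atoms, $n_0\simeq380\,\mu{\rm m}^{-1}$, $L\simeq120\,\mu$m and $\tau\simeq11$. For this illustration only, we use the Bogoliubov estimate $\delta^2\simeq D\xi/n_0$, with $\xi=\hbar/\sqrt{mn_0h'(n_0)}$. It gives $\delta^2\simeq0.032$ near the trap centre. The upper and lower decay rates then differ by $1\%$, and the bounds on $g^{(1)}(-z/2,z/2)$ differ by $2\%$ of their value where they reach $1/e$.

\section{Application to the experiment of Hugbart et al.}

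For the typical clouds of Ref.~\cite{Hugbart}, the same estimate gives $\delta^2\lesssim0.01$ at the centre, where the decay rate is then fixed to better than $0.1\%$.

At low temperature, however, $L_{\rm c}/L$ is {\em not} a function of $T/T_\phi$ alone. For $\tau\to0$ and $\kappa=2kL$, the integral (\ref{curve}) is proportional to
\begin{equation}
\frac{\sin\kappa-\kappa\cos\kappa}{\kappa^3}\quad{\rm or}\quad
\frac{(3-\kappa^2)\sin\kappa-3\kappa\cos\kappa}{\kappa^5}
\end{equation}
for $b\to0$ and $b\to1$ respectively. These functions fall to half their maximum at $\kappa\simeq2.50$ and $2.99$. The curve thus starts from $L_{\rm c}/L\simeq0.80$ if $\mu\ll\hbar\omega_\perp$, but from $0.67$ if $\mu\gg\hbar\omega_\perp$.

\subsection{Effective correlation function}

The experiment averaged the modulus of the fringe amplitude between two copies of the cloud displaced by $d$. If expansion is neglected, the triangle inequality gives
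\begin{equation}
\Big\langle\Big|\int dz\,\psi(z)\psi^*(z+d)\Big|\Big\rangle\ge\int dz\,G(z,z+d),
\end{equation}
so both of our lower bounds carry over to this contrast. Our upper bound does not. We make no claim about the modulus-averaged function $C^{(1,{\rm mod})}$ of Ref.~\cite{GCP}.

\subsection{Identification of $T_\phi$}

Reference \cite{GCP} obtained $T_\phi$ either from the quasicondensate or from phase histograms with an adjustable width. The bounds single out a definition. For a uniform gas with correlation length $\ell$, they read
\begin{equation}
g^{(2)}\le\frac{2n}{D\ell}\le\min\big\{2,\;g^{(2)}+3\delta^4+188\,\delta^6\big\}.
\label{uniform}
\end{equation}
If we write $\ell=2n_\phi/D$, then $n_\phi=n/g^{(2)}$ holds exactly for the ideal gas, and up to relative order $\delta^4$ for the quasicondensate.

The quasicondensate density $n_{\rm qc}=n\sqrt{1-\delta^2}$ contains only half of the first order correction. The length $2n_{\rm qc}/D$ in fact violates Eq.~(\ref{uniform}): it is too long for $0<\delta^2<(\sqrt5-1)/2$, and too short for $\delta^2>3/4$.

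Equations (\ref{main}) and (\ref{main2}) contain the same local rate in a trap. The appropriate temperature scale is therefore
\begin{equation}
T_\phi=\frac{\hbar^2n(0)}{mk_BL\,g^{(2)}(0)} ,
\end{equation}
with both local quantities taken at the trap centre. This uses the same two moments as $n_{\rm qc}$ and has no adjustable parameter.

\section{Conclusions}

We have bounded the first order coherence of the 1D and quasi-1D SGPE from above and below in terms of the local density and pair correlation. The bounds hold for every trap and temperature, and meet in both the ideal gas and quasicondensate limits. They yield the scaled coherence curve, its departure from universality, and the leading effect of density fluctuations on $T_\phi$.

These statements are exact for the classical field (\ref{P}). They do not include quantum fluctuations, a numerical momentum cutoff or expansion dynamics, and we have not reanalysed individual experimental data points. Away from the Thomas-Fermi limit, $n$ and $g^{(2)}$ are inputs. Both are routinely computed in stochastic simulations, for which Eqs.~(\ref{main}) and (\ref{main2}) also provide a test of equilibration and grid convergence.

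\appendix

\section{Proof of (P1) and (P2)\label{A}}

We propagate convexity along the transfer operator, in the spirit of Refs.~\cite{BL,EMN}. Call a positive radial function $Z$ {\em admissible} if $u=-\partial_s\ln Z$ is concave and $q=su$ is convex. Admissibility is preserved by products. It is also preserved by smooth positive pointwise limits, because derivatives of convergent convex functions converge. By Eq.~(\ref{hyp}), $e^{-\epsilon U}$ is admissible for $\epsilon>0$.

To control large $s$, we first replace $h$ for $s>S$ by $h(S)+Sh'(S)(1-S/s)$. We then smooth it by averaging $h(\lambda s)$ over $\lambda$ close to one. Both operations preserve Eq.~(\ref{hyp}), and $U$ remains bounded below uniformly for large $S$. By dominated convergence in the Feynman-Kac formula, $Z_-$ is a pointwise limit of Trotter products. These start from a Gaussian and alternate multiplication by the modified $e^{-\epsilon U}$ with free heat flow. It suffices to show that the heat flow preserves admissibility in these products.

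Every function encountered has the form $e^{-cs}\rho(\psi)$ with $c>0$. Here, for some real $\sigma$, $\rho$ is bounded below by a positive multiple of $(1+r)^\sigma$, and its derivatives of each order $l\ge0$ are $O[(1+r)^{\sigma-l}]$. Indeed, the modified $e^{-\epsilon U}$ has this form, and products preserve it. Heat flow changes $c$ and replaces $\rho$ by a dilated Gaussian average of $\rho$, so it too preserves the form, uniformly over a step. It follows that $u$ and $q'$ are bounded, and that $\alpha=u''$ and $\beta=q''$ vanish uniformly as $s\to\infty$. Primes here denote $\partial_s$.

With $t=2Dy$, the heat equation is $\partial_tZ=sZ''+Z'$. This gives
\begin{align}
\partial_tu&=su''+2u'-u^2-2suu',\\
\partial_tq&=sq''-2qq'+su^2 .
\end{align}
Differentiating twice,
\begin{align}
\partial_t\alpha&=s\alpha''+(4-2q)\alpha'-6q'\alpha-6u'^2,\\
\partial_t\beta&=s\beta''+(2-2q)\beta'+(2u-6q')\beta+2su'^2 .
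\end{align}
The zeroth order coefficients are bounded, say by $C-1$, and the last terms have definite signs. If $-e^{-Ct}\alpha$ or $e^{-Ct}\beta$ became negative, it would attain a negative minimum at finite $s$ and $t>0$. The equations would make its time derivative positive there, which is impossible. This argument includes $s=0$, where the diffusion vanishes and the drift is positive. Thus $\alpha\le0\le\beta$ persists. The same holds for $Z_+$, proving (P1).

For (P2) we use the same products, starting from $f=r$. Multiplication by $e^{-\epsilon U}$ leaves $f$ unchanged. A heat step of variance $v=D\epsilon$ replaces it by
\begin{equation}
\tilde f(r)=\frac{\int I_1(rr'/v)f(r')\,dM}{\int I_0(rr'/v)\,dM},
\end{equation}
where $I_l$ are modified Bessel functions and $dM=e^{-r'^2/2v}Z_-(r')\,r'dr'$. Each $I_l$ is a power series with non-negative coefficients, so $xI_l'(x)/I_l(x)$ increases. Hence $I_l(r_2r')/I_l(r_1r')$ increases with $r'$ whenever $r_2>r_1$. Normalised weights containing the factor $I_l(rr'/v)$ therefore shift to larger $r'$ as $r$ grows \cite{Karlin}.

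Now $\tilde f$ is the average of $fI_1/I_0$ with weight $I_0\,dM$. The ratio $I_1/I_0=(\ln I_0)'$ increases, since $I_0$ is a moment generating function. So $\tilde f$ increases. Moreover,
\begin{equation}
\frac{\tilde f}r=\frac{\int I_1r'\,(f/r')\,dM}{\int I_1r'\,dM}\;\frac{\int I_1r'\,dM}{r\int I_0\,dM}.
\end{equation}
The first factor decreases with $r$, because $f/r'$ decreases. The second is positive and equals $1-2vu_-$, with $u_-$ evaluated after the step, so it decreases by admissibility. Both monotonicity properties pass to the limit, proving (P2).

\section{Proof of (P3)\label{B}}

Let $\lambda$ be the infimum over $f$ of $\langle(\partial_rf)^2+f^2/r^2\rangle/\langle f^2\rangle$. The trial function $f=r$ gives the familiar bound $\lambda\le2/n$ \cite{BM}. Improving on Bobkov \cite{Bobkov}, Bonnefont, Joulin and Ma \cite{BJM} proved $\lambda\ge1/n$ for radial distributions which are log-concave in the $\psi$ plane. That hypothesis excludes the ring-shaped distribution of a quasicondensate. We prove $\lambda\ge g^{(2)}/n$ assuming only that $q=su$ is convex. The use of a Riccati equation follows the study of level ordering in central potentials \cite{BGM}.

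It suffices to treat $p$ restricted to $0\le s\le S$, with its own moments, and then let $S\to\infty$. The minimiser $\chi$ is positive for $s>0$, is $\sqrt s$ times a smooth function, and satisfies
\begin{equation}
4(sp\chi')'=p\chi\,(1/s-\lambda),\qquad\chi'(S)=0 .
\label{eig}
\end{equation}
Its logarithmic slope $j=2s\chi'/\chi$ has $j(0)=1$ and $j(S)=0$, and obeys
\begin{equation}
2j'=(1-j^2)/s+2uj-\lambda .
\label{ric}
\end{equation}

{\em (i) $j>0$ for $s<S$.} The function $sp\chi'$ vanishes at both ends. By Eq.~(\ref{eig}) it first increases and then decreases.

{\em (ii) $j$ decreases.} Let $J=s\chi^2pj'$, so that $J(0)=0$. Multiplying Eq.~(\ref{ric}) by $s$ and differentiating gives
\begin{equation}
J'=\chi^2p\,(q'j-\lambda/2).
\end{equation}
If $J$ were positive somewhere, there would be a point with both $J>0$ and $J'>0$. Beyond that point $q'$ and $j$ are positive and increase as long as $J>0$, so $J'$ stays positive. Then $j$ would increase up to $S$, contradicting $j(S)=0$. In particular $0\le j\le1$.

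{\em (iii) Two identities.} Let $m_1=\langle j\rangle$ and $m_2=\langle j^2\rangle\le m_1$. Integrating Eq.~(\ref{ric}) against $sp$ and $s^2p$ gives
\begin{align}
\lambda n&=1+2m_1-m_2 ,
\label{id1}\\
\lambda n\,g^{(2)}&=\langle(1-\zeta)(1+4j-j^2)\rangle .
\label{id2}
\end{align}

{\em (iv) $|j(s)-j(n)|\le2|\zeta|$.} Differentiate Eq.~(\ref{ric}), and use it again to eliminate $u$. With $d=-j'$,
\begin{equation}
2j''=2u'j+\frac{1-j^2}s\Big(\frac dj-\frac1s\Big)+\frac{2jd}s+\frac{d(2d-\lambda)}j .
\end{equation}
Consider $H=j+2s/n$. At an interior stationary point with $H\ge2$ we have $d=2/n\ge\lambda$ and $s\ge n/2$. Every term above is then non-negative, and the last is positive. So $H$ has no interior local maximum of height $2$ or more. As $H(0)=1$ and $H(n)\ge2$, this forces $H(s)\le H(n)$ for $s<n$, and $H(s)\ge H(n)$ for $s>n$. Together with (ii), this is the claim.

{\em (v) Conclusion.} Subtracting Eq.~(\ref{id2}) from the square of Eq.~(\ref{id1}),
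\begin{multline}
\lambda n\,(\lambda n-g^{(2)})=(2m_1-m_2)^2-m_2\\
+\langle\zeta(2j-j^2)\rangle+2\langle\zeta j\rangle .
\label{final}
\end{multline}
The first term is at least $m_1^2$. The third is non-negative, because $\langle\zeta\rangle=0$ and both factors decrease with $s$. Finally, $j-j(n)$ has the sign of $\zeta$, so (iv) gives
\begin{equation}
2\langle\zeta j\rangle=2\langle\zeta[j-j(n)]\rangle\ge\langle[j-j(n)]^2\rangle\ge m_2-m_1^2 .
\end{equation}
The right side of Eq.~(\ref{final}) is therefore non-negative, and $\lambda n\ge g^{(2)}$.

\section{Proof of (P4)\label{C}}

We use the sign-change method of Ref.~\cite{KN}. Let $p_G$ be the Gaussian on the real line with the mean and variance of $p$, and set $p=0$ for $s<0$. By (P1), $\ln(p/p_G)$ has a convex derivative for $s>0$. The successive signs of $p-p_G$ therefore form a subsequence of $(-,+,-,+)$. Since $p-p_G$ is orthogonal to all quadratics, all three sign changes occur, say at $s_1<s_2<s_3$.

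As a function of $s$, $B(1-s/n)$ has a non-positive third derivative. After we subtract the quadratic which interpolates it at the $s_i$, its sign is opposite to that of $\prod_i(s-s_i)$, and hence to that of $p-p_G$. Thus $\int B\,(p-p_G)\,ds\le0$.

\section{The Thomas-Fermi limit\label{D}}

Place the walls at $x=\pm X$, for any fixed $X>1$, and put $\tilde s=s/n_0$. In the variables $x$ and $\psi/\sqrt{n_0}$, Eq.~(\ref{P}) is a Brownian bridge measure, depending only on $\tau$ and $X$, weighted by $e^{-\Lambda Y}$. Here $\Lambda=2(\mu/\hbar\omega_z)^2/\tau$ and
\begin{equation}
Y=\int dx\,\big[\mathcal U(x,\tilde s)-\mathcal U(x,\nu)\big],
\end{equation}
with $\mathcal U=k_BT\,U/\mu n_0$. The function $\mathcal U$ is fixed by $b$. It is strictly convex in $\tilde s\ge0$, with its minimum at $\nu$.

The bridge gives positive probability to $Y<\epsilon$ for every $\epsilon>0$, since $\sqrt\nu$ is continuous and vanishes at the walls. Hence $\langle Y\rangle\to0$ as $\Lambda\to\infty$. Strict convexity gives $|\tilde s-\nu|\le\epsilon+C_\epsilon[\mathcal U(x,\tilde s)-\mathcal U(x,\nu)]$, so that
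\begin{equation}
\int dx\,\langle|\tilde s-\nu|\rangle\to0 .
\label{L1}
\end{equation}
Any sequence $\Lambda\to\infty$ thus has a subsequence along which $\langle|\tilde s-\nu|\rangle\to0$ for almost every $x$. At such points inside the cloud, $n/n_0\to\nu$, and $\langle s^3\rangle\le6n^3$ implies $\delta\to0$.

To pass to the limit in $\int dy/n$, we must exclude narrow dips in the density. Differentiating Eq.~(\ref{Gf}) twice by means of Eq.~(\ref{transfer}) gives
\begin{equation}
\partial_yG=-2D\langle fru_+\rangle,\qquad\partial_y^2G=2D\langle fr\,\partial_sU\rangle .
\end{equation}
By Eq.~(\ref{dn}), $G$ and its lower bound from Eq.~(\ref{main}) agree to first order as $y\to z^+$. Their second derivatives are therefore ordered:
\begin{align}
\sqrt n\,\frac{d^2\sqrt n}{dz^2}+\frac{D^2}n&\le2D\langle s\,\partial_sU\rangle\nonumber\\
&\le\frac{2Dn}{k_BT}\big[V-\mu+h(2n)\big].
\end{align}
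The last step uses Jensen's inequality for the distribution $sp/n$, together with $g^{(2)}\le2$. At a local minimum of $n$ the left side is positive, so $n>n_0\nu/2$ there.

It follows that $n/n_0$ stays bounded away from zero between any two points of convergence in $(-1,1)$. By dominated convergence, the upper bound (\ref{main}) and the lower bound (\ref{main2}) on $g^{(1)}(-Lx,Lx)$ both tend to $e^{-\tau\Theta(x)}$, for almost every $x\in(0,1)$. Since $0\le G(-Lx,Lx)\le n(Lx)$, Eq.~(\ref{L1}) then gives $G/n_0\to\nu e^{-\tau\Theta}$ in $L^1(dx)$, with limit zero for $x>1$. The limit does not depend on the subsequence, and Eq.~(\ref{curve}) follows.

\end{document}
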